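# Confirmation of a close supernova gravitational wave burst in a network of interferometers affected by arbitrary transient noises

Claude

*Autonomous unpublished manuscript*

**Abstract**

Once neutrino and optical detectors have given the time and direction of a close supernova, a coherent network analysis is the most efficient way to confirm its gravitational wave (GW) emission in Gaussian noise. However, a transient in one interferometer can mimic the signal. This article determines the best efficiency compatible with a false alarm probability which stays below $\tau$ whatever one unknown interferometer outputs. The optimal test is characterized exactly, and an explicit test is shown to miss at most $N$ times as many signals in a network of $N$ detectors. Both reach the same sharp threshold, set by the information of the network minus that of its best detector. For long signals of unknown waveform and small $\tau$, three identical aligned detectors keep 97% of their ideal range. This exceeds the limits, also derived here, of coincidence, subnetwork and cross-power tests: the range is 4 to 19% larger in the networks considered. Simultaneous transients and non-Gaussian noise are also addressed. All results are analytical.

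## 1 Introduction

Core-collapse supernovae are among the oldest targets of GW detectors, but searches such as the one for SN 2023ixf [2] have not found their emission. For most models, only a Galactic explosion is within reach [3]. As such events occur a few times per century, the discovery will probably rest on a single stretch of data.

In Ref. [1], Arnaud et al. compared strategies for confirming the GW burst when the supernova is already known. For an optimal signal-to-noise ratio (SNR) of 10 and a false alarm probability $\tau=10^{-6}$, the coherent analysis is the best one. Its efficiency is 65% with three interferometers and 98.5% with six, against 40% and 81% for tight twofold coincidences. Yet a transient of SNR 10 in one detector is accepted as a signal in 2.7 to 22.7% of the cases, so the quoted $\tau$ only holds for clean data.

Many remedies have been developed since. Burst pipelines compare coherent, incoherent and null energies [4–6], and now feed them to trained classifiers [7]. Other methods model the transients [8] or truncate large samples [9]. For pulsar timing arrays, Ref. [10] recently derived the quadratic statistic closest to the likelihood ratio among those which discard the auto-correlations. These works do not determine how much efficiency has to be given up when the transient is completely unknown.

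The closest earlier method is that of Zackay et al. [11]. They assess a binary merger which is loud in one detector by keeping that detector fixed and sliding the others in time. Here the same operation is applied to each detector in turn, and the outcomes are combined by the intersection–union rule [12]. Worst-case testing goes back to Huber [13], and corrupted sensors are studied in Refs. [14,15]. There the sensors remain independent when a signal is present, whereas an unknown waveform common to all detectors correlates them. To my knowledge, the optimality statements, the threshold and the comparison obtained below for this case are new.

Section 2 describes the signals and the required guarantee. Section 3 gives the optimal test and an explicit version of it, computes their threshold and compares them with known methods. Section 4 returns to the millisecond bursts of Ref. [1] and relaxes the noise hypotheses. The proofs are collected in Appendix A.

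## 2 Signal and transient noise overview

The outputs of the $N\ge2$ interferometers are whitened, synchronized for the source direction and restricted to the window given by the neutrinos. Detector $a$ provides a vector $x_a=s_a+n_a$ of $d$ real samples, where $s_a$ is the signal and the noises $n_a$ are independent standard Gaussian vectors.

For a set $A$ of detectors, $x_A$ denotes their data and $\bar A$ the remaining detectors. The symbols $P_0$ and $E_0$ refer to noise alone, and $P$ to signal plus noise. The normal distribution function is $\Phi$, and $z=\Phi^{-1}(1-\tau)$.

### 2.1 GW emission

The signal $s$ is drawn from an ensemble, independently of the noise. The coherent statistic is the likelihood ratio

$$L(x)=E_s\exp\left(s\cdot x-\tfrac12|s|^2\right).\tag{1}$$

Sections 3.1 and 3.2 hold for any ensemble, which can include unknown distances, polarizations and arrival times.

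After the bounce, the emission is stochastic [16] and lasts much longer than the initial peak. Three models are used to obtain explicit formulas.

- **Aligned model.** One has $s_a=f_ah$ with known responses $f_a$ and an unknown waveform $h$, as in excess power searches [17]. With $\sum f_a^2=1$, the network SNR is $\rho=|h|$ and detector $a$ holds the share $w_a=f_a^2$ of $\rho^2$.
- **Gaussian model.** The signal is a centered Gaussian vector with any covariance $S$. Its blocks are written $S_{AB}$ and its largest eigenvalue $\lambda$. The matrix $S$ scales with the source distance as $D^{-2}$.
- **Flat model.** This is the Gaussian model in which the $d$ samples are independent, each with the $N\times N$ signal covariance $\Gamma/\sqrt d$. For an unpolarized wave and equal sensitivities, $\Gamma_{ab}\propto F_+^aF_+^b+F_\times^aF_\times^b$, where $F_+$ and $F_\times$ are the beam patterns.

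### 2.2 Transient noises

A test is a function $\varphi(x)\in[0,1]$, the probability of confirming the emission given the data. Its efficiency, defined in the absence of transients, is $\epsilon=E_0[L\varphi]$.

Let $\mathcal A$ be a family of $K$ sets of detectors which may be faulty, with tolerances $0<\tau_A<1$. The test is called *robust* if

$$E_0\left[\varphi(x_A,n_{\bar A})\right]\le\tau_A\qquad\text{for every }A\in\mathcal A\text{ and every fixed }x_A.\tag{2}$$

The false alarm probability is then at most $\tau_A$ for any output of the detectors $A$ which is independent of the other noises. This covers transients of any shape and amplitude, saturations and wrong whitening, as well as clean data.

The main case, called *single-fault*, has the $N$ sets $\{a\}$ and $\tau_A=\tau$. The choice $\mathcal A=\{\emptyset\}$ gives the ideal coherent analysis, with no protection. It is assumed throughout that the signal is not confined to a set $A\in\mathcal A$, i.e. that $s_{\bar A}$ is not almost surely zero.

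### 2.3 Known rejection methods

Two families formalize the usual protections.

- **Subnetwork tests** require the event to survive the removal of any detector. For each $a$, one has $\varphi\le\psi_a(x_{\bar a})$ for some test $\psi_a$ with $E_0\psi_a\le\tau$. Every single-fault robust $k$-fold coincidence is of this kind: if detector $a$ can trigger, Eq. (2) forces "at least $k-1$ others trigger" to have probability at most $\tau$.
- **Cross-power tests** are arbitrary functions of the products $x_a\cdot x_b$ with $a\ne b$ and of one sum $\sum c_a|x_a|^2$ with fixed $c_a\ge0$. In the flat model, they include the statistic of Ref. [10]. For identical aligned detectors, they include every function of the coherent, incoherent and null energies of the window.

## 3 Detecting the GW signal

The first family ignores the correlations between the suspect detector and the others. The second ignores how the energy is shared among detectors. This section shows that the only information which must be given up is that contained in the suspect detector taken alone.

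### 3.1 Optimal robust test

**Result 1.** *The largest efficiency of a robust test is*

$$\epsilon^*=\min_{u}\left\{\sum_{A}\tau_A\,E_0[u_A]+E_0\Big[\Big(L-\sum_A u_A\Big)_+\Big]\right\},\tag{3}$$

*where each $u_A\ge0$ is an integrable function of $x_A$ alone. An optimal test and a minimizer $u^*$ both exist. A robust test is optimal if and only if, almost everywhere, it satisfies the two following conditions:*

- *it confirms when $L>\sum u_A^*$ and does not when $L<\sum u_A^*$;*
- *it saturates Eq. (2) where $u_A^*>0$.*

The proof, in Appendix A.1, uses the convex duality approach of Ref. [18]. The same structure appears in optimal transport with capacity constraints [19].

Up to normalization, $u_A^*$ is the likelihood ratio of the most harmful fault. The optimal statistic is thus a signal-to-transient Bayes factor, as in Ref. [8], but with a transient model fixed by the signal ensemble. No general closed form for $u^*$ is obtained here, which motivates the next construction.

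### 3.2 Frozen-detector analysis

Keep the data of the detectors $A$ at their observed values and replace the others by fresh noise. The probability of matching or exceeding the observed statistic is

$$p_A(x)=P_0\left\{L(x_A,n_{\bar A})\ge L(x)\right\}.\tag{4}$$

The *frozen-detector test* confirms the emission if $p_A\le\tau_A$ for every $A\in\mathcal A$. In the single-fault case, the significance of the event is simply $\max_a p_a$. Let $\epsilon_F$ be the efficiency of this test.

**Result 2.** *The frozen-detector test is robust, and remains so if $L$ is replaced by any other statistic. With $L$, it satisfies*

$$\epsilon^*\le\min_A P\{p_A\le\tau_A\},\qquad 1-\epsilon_F\le K\,(1-\epsilon^*).\tag{5}$$

This holds for all $d$ and $\tau_A$ (Appendix A.2). With three detectors, if any single-fault robust method reaches an efficiency of 99%, this one reaches at least 97%.

In the aligned model, the test has a closed form. With $y=\sum f_ax_a$,

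$$p_a=Q_{d/2}\left(\sqrt{\frac{w_a}{1-w_a}}\;|x_a|\;,\;\frac{|y|}{\sqrt{1-w_a}}\right).\tag{6}$$

Here $Q_{d/2}(\alpha,\beta)$ is the Marcum function, the probability that $|v+n|\ge\beta$ for $|v|=\alpha$ and $n$ standard Gaussian in dimension $d$.

Equation (6) involves neither the waveform nor the distance, and its efficiency depends on $h$ only through $\rho$. For each $\rho$, any single-fault robust test misses some waveform of SNR $\rho$ with probability at least $(1-\epsilon_F)/N$.

### 3.3 Confirmation threshold

In the Gaussian model, the Kullback–Leibler information of the signal against the noise is

$$I(S)=\tfrac12\left[\operatorname{tr}S-\ln\det(1+S)\right].\tag{7}$$

Define

$$I_A=I(S)-I(S_{AA}),\qquad l_A=\ln(1/\tau_A).\tag{8}$$

**Result 3.** *If $I_A>l_A$ for every $A\in\mathcal A$, then*

$$1-\epsilon_F\le\sum_A\frac{2(1+\lambda)\,I_A}{(I_A-l_A)^2}.\tag{9}$$

*If $I_A\le(1-\delta)\,l_A$ for one $A\in\mathcal A$ and some $0<\delta<1$, then every robust test has*

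$$\epsilon\le\tau_A^{\delta/2}+\frac{8(1+\lambda)}{\delta^2\,l_A}.\tag{10}$$

The proof is in Appendix A.3. The bound (10) only uses an additive transient distributed like the signal, so it does not rely on exotic faults.

Consider the single-fault case with $\tau\to0$ and $\lambda/\ln(1/\tau)\to0$, so that no single mode carries the detection. Equations (9) and (10) then give a sharp threshold:

$$I(S)-\max_a I(S_{aa})=\ln(1/\tau).\tag{11}$$

Above it by any fixed fraction, $\epsilon_F\to1$. Below it by any fixed fraction, the efficiency of every robust test tends to zero.

When $\lambda\to0$, one has $I(S)=\tfrac14\operatorname{tr}S^2\,[1+O(\lambda)]$, which scales as $D^{-4}$. The ideal coherent analysis reaches the distance $D_0$ at which $I(S)=\ln(1/\tau)$. The best robust range $D^*$ therefore obeys, at fixed $q<1$,

$$\frac{D^*}{D_0}\to(1-q)^{1/4},\qquad q=\max_a\frac{\operatorname{tr}S_{aa}^2}{\operatorname{tr}S^2}.\tag{12}$$

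For aligned detectors, $q=w_{\max}^2$. If they are identical, full protection costs 7% of the range with two instruments, 3% with three and 0.7% with six.

### 3.4 Comparison with subnetwork and cross-power tests

Result 3, applied to the subnetwork $\bar a$ with $\mathcal A=\{\emptyset\}$, shows that subnetwork tests need $I(S_{\bar a\bar a})$ to reach $\ln(1/\tau)$. From Eqs. (7) and (8),

$$I_a=I(S_{\bar a\bar a})+\tfrac12\ln\frac{\det(1+S_{aa})\det(1+S_{\bar a\bar a})}{\det(1+S)}.\tag{13}$$

The last term is the mutual information between detector $a$ and the others, positive whenever $S_{a\bar a}\ne0$. It is what one gains by freezing a detector instead of removing it.

The flat model allows a comparison with both families at fixed $\tau$. Define

$$\begin{aligned}
\Delta^2&=\tfrac12\sum_{a,b}\Gamma_{ab}^2, &\qquad \Delta_a^2&=\Delta^2-\tfrac12\Gamma_{aa}^2,\\
\Delta_{\rm cross}^2&=\sum_{a<b}\Gamma_{ab}^2, & \Delta_{\rm sub}^2&=\min_a\tfrac12\sum_{b,c\ne a}\Gamma_{bc}^2,
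\end{aligned}\tag{14}$$

and $\Delta_*=\min_a\Delta_a$.

**Result 4.** *In the single-fault case, let $d\to\infty$ with $\Gamma$ and $\tau$ fixed. The ideal coherent efficiency tends to $\Phi(\Delta-z)$. The limiting efficiency is at most*

- $\Phi(\Delta_*-z)$ *for any robust test;*
- $\Phi(\Delta_{\rm cross}-z)$ *for robust cross-power tests;*
- $\Phi(\Delta_{\rm sub}-z)$ *for subnetwork tests.*

*The frozen-detector test has $\lim\epsilon_F\ge1-\sum_a\Phi(z-\Delta_a)$. If all $\Gamma_{aa}$ are equal, then also*

$$\lim\epsilon_F\ge\Phi(\kappa)-(N-1)\,\frac{\arccos r}{2\pi}\,e^{-\kappa^2/2},\tag{15}$$

*with $\kappa=\Delta_*-z$ and $r=(\Delta^2-\Gamma_{11}^2)/\Delta_*^2$.*

The proof is in Appendix A.4. The three limits are related by

$$\Delta_a^2=\Delta_{\rm cross}^2+\tfrac12\sum_{b\ne a}\Gamma_{bb}^2\;\ge\;\Delta_{\rm sub}^2+\sum_{b\ne a}\Gamma_{ab}^2.\tag{16}$$

Hence $\Delta_*$ strictly exceeds both $\Delta_{\rm cross}$ and $\Delta_{\rm sub}$ as soon as the signal in each detector is correlated with that in another one.

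All these quantities scale as $D^{-2}$. If $\tau\to0$ is taken after $d\to\infty$, the frozen-detector range is $(\Delta_*/\Delta)^{1/2}D_0$, strictly beyond the reach of both families. Table 1 gives the ranges for four networks, where the gain over the better family goes from 4 to 19%. The last value is the largest possible, since $\Delta_*^2\le\Delta_{\rm cross}^2+\Delta_{\rm sub}^2$.

Table 2 evaluates the efficiency bounds at $\tau=10^{-6}$ and $\Delta=7$, where the ideal efficiency is 98.8%. With two identical aligned detectors, the frozen-detector test confirms at least 84.7% of the events, while neither family can exceed 57.8%. With a misaligned pair, the figures are 72.7% and 23.9%.

### 3.5 Summary

The probability that a single-detector transient is taken for a GW can be lowered from the several percent of Ref. [1] to $\tau$, for every transient. The coherent statistic is kept, and only the computation of its significance changes. For long signals the loss of range is small, and it is asymptotically the smallest possible.

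## 4 Exploiting the robust confirmation in a real network

### 4.1 Millisecond bounce signal

For a fully known signal, Eq. (4) gives $p_A=\Phi(-s_{\bar A}\cdot x_{\bar A}/\rho_{\bar A})$, where $\rho_{\bar A}=|s_{\bar A}|$. By Eq. (5), any robust test detects this signal with efficiency

$$\epsilon\le\min_A\Phi(\rho_{\bar A}-z_A),\qquad z_A=\Phi^{-1}(1-\tau_A).\tag{17}$$

Take now a peak of known shape and time, with unknown amplitude and polarization. Then $s_{\bar A}$ lies in a known space of dimension at most two. Let $\hat\rho_{\bar A}$ be the norm of the projection of $x_{\bar A}$ on this space.

In noise, $P_0\{\hat\rho_{\bar A}\ge t\}\le e^{-t^2/2}$, so requiring $\hat\rho_{\bar A}\ge\sqrt{2l_A}$ for all $A$ is robust. Since $\hat\rho_{\bar A}$ is at least the component of $x_{\bar A}$ along the signal,

$$1-\epsilon\le\sum_A\Phi\left(\sqrt{2l_A}-\rho_{\bar A}\right).\tag{18}$$

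At $\tau_A=10^{-6}$, the thresholds in Eqs. (17) and (18) are 4.75 and 5.26. A subnetwork test is therefore nearly optimal for a known shape. The gains of Section 3.4 are specific to unknown waveforms.

### 4.2 Simultaneous transients

Suppose that detector $a$ is faulty during the window with probability at most $\eta_a$, independently of the other detectors. Let $\eta_A=\prod_{a\in A}\eta_a$. Summing over the set of faulty detectors bounds the total false alarm probability of a robust test by

$$\sum_{A\in\mathcal A}\eta_A\tau_A+\sum_{A\notin\mathcal A}\eta_A.\tag{19}$$

To keep it below $\tau$, it suffices to take $\tau_A=\tau/(2^N\eta_A)$ for all sets where this number is below 1. Conversely, a test valid for all such faults must satisfy Eq. (2) with $\tau_A=\tau/\eta_A$, as is seen by setting the fault probabilities to zero outside $A$.

These two choices differ by only $N\ln2$ in $l_A$, so Result 3 remains sharp. In the regime of Eq. (12), write $\eta_A=\tau^{b_A}$ and $q_A=\operatorname{tr}S_{AA}^2/\operatorname{tr}S^2$, with $b_A$ and $q_A$ fixed. The threshold conditions become

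$$(1-q_A)\,I(S)>(1-b_A)\ln(1/\tau).\tag{20}$$

Thus no range is lost at leading order if $b_A>q_A$ for every non-empty $A$. Some range is lost if $b_A<q_A$ for one of them.

As an example, take three detectors, the 10 ms window of Ref. [1] and $\eta_a=2\times10^{-4}$, i.e. one transient every 50 s. For transients of SNR 10, the "1/day" line of Table 7 in Ref. [1] implies a false alarm probability near $8\times10^{-5}$ for the unprotected analysis.

With $\tau_\emptyset=5\times10^{-7}$ and $\tau_{\{a\}}=5\times10^{-4}$, Eq. (19) is below $10^{-6}$ for all transients. For one template, the coherent threshold only rises from 5.26 to 5.39, and each pair of detectors must reach 3.90.

### 4.3 Non-Gaussian noise

The guarantee does not require the healthy detectors to be Gaussian. Take $M$ windows in each of them, including the supernova window. Define $p_A$ as the fraction of the $M^{|\bar A|}$ combinations of windows which, joined to the frozen $x_A$, give a statistic at least as large as the observed one.

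Assume that the detectors are independent and that the windows of each healthy one are exchangeable. Given $x_A$ and the unordered windows, the observed combination is then uniformly distributed among all combinations. Hence $p_A\le\tau_A$ has probability at most $\tau_A$, for any statistic fixed in advance. With three detectors and a single fault, $M=1000$ is enough to resolve $10^{-6}$.

## 5 Conclusion

The GW emission of a close supernova can be confirmed with a significance which no single-detector transient can spoil. The best efficiency under this requirement is given by Eq. (3). Computing the significance of the coherent statistic with each detector frozen in turn comes within a factor $N$ of the optimal miss probability. For long signals of unknown waveform, it attains the optimal range, which coincidence, subnetwork and cross-power tests cannot do.

These results have three limits. First, the efficiencies assume Gaussian noise during the signal, and the tables are asymptotic, with no estimate of the corrections at finite $d$. Second, disturbances correlated between sites are covered only if the affected set belongs to $\mathcal A$. Third, complete pipelines select their pixels from the data and use many inputs, so they lie outside the two families of Section 2.3. The general upper bounds apply to them whenever they give the guarantee (2), but no gain over a particular pipeline on real data is claimed. Measuring it would require an injection study.

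## A Appendix: derivations

Let $L_A(x_A)=E_0[L\,|\,x_A]$, the likelihood ratio of the detectors $A$ alone.

### A.1 Optimal test

Write $U=\sum u_A$, and let $J(u)$ be the expression minimized in Eq. (3). For a robust test,

$$E_0[L\varphi]=E_0[(L-U)\varphi]+\sum_AE_0\big[u_A\,E_0[\varphi\,|\,x_A]\big]\le J(u).\tag{A.1}$$

Equality holds exactly under the two conditions listed in Result 1. It remains to show that both extrema are attained and are equal.

Consider

$$\mathcal L(\varphi,u)=E_0[(L-U)\varphi]+\sum_A\tau_AE_0[u_A].\tag{A.2}$$

The set $0\le\varphi\le1$ is convex and weak-star compact in $L^\infty(P_0)$. The function $\mathcal L$ is affine in each argument, weak-star continuous in $\varphi$ and $L^1$-continuous in $u$. Sion's minimax theorem [20] applies to such a function on a product of convex sets, one of them compact. It gives

$$\max_\varphi\inf_u\mathcal L=\inf_u\max_\varphi\mathcal L=\inf_uJ(u).\tag{A.3}$$

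The maximum on the left is attained because $\inf_u\mathcal L$ is upper semicontinuous.

This infimum equals $E_0[L\varphi]$ if Eq. (2) holds for almost every $x_A$, and $-\infty$ otherwise. Setting $\varphi=0$ for the exceptional values of $x_A$ makes the test robust without changing its efficiency. The left side of Eq. (A.3) is therefore $\epsilon^*$, and an optimal test exists.

A minimizing sequence for $J$ is bounded in $L^1$, because $\tau_AE_0[u_A]\le J(u)$. By Komlós' theorem [21], an $L^1$-bounded sequence has a subsequence whose Cesàro means converge almost everywhere to an integrable limit, as do those of any further subsequence. Apply this to each $u_A$ in turn. The means are still minimizing since $J$ is convex, and their limit is a minimizer by Fatou's lemma.

### A.2 Frozen-detector test

At fixed $x_A$, the quantity $p_A$ is an upper tail probability evaluated at the observed statistic. For any statistic, it is at most $\tau_A$ with probability at most $\tau_A$ when the other detectors contain only noise. Confirmation requires this event, which proves Eq. (2).

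The function $L(x_A,\cdot)$ is real analytic. Its Laplacian $E_s[\,|s_{\bar A}|^2e^{s\cdot x-|s|^2/2}]$ is positive, so it is not constant and its level sets have measure zero. The indicator $\chi_A$ of $\{p_A\le\tau_A\}$ is thus that of a region $\{L\ge c(x_A)\}$ with conditional probability exactly $\tau_A$.

For any robust $\varphi$, one has $(L-c)(\chi_A-\varphi)\ge0$. Therefore

$$E_0[L(\chi_A-\varphi)\,|\,x_A]\ge c\,\big(\tau_A-E_0[\varphi\,|\,x_A]\big)\ge0.\tag{A.4}$$

Averaging over $x_A$ gives the first part of Eq. (5). The second follows from $1-\epsilon_F\le\sum_AP\{p_A>\tau_A\}$.

In the aligned model, draw $h$ uniformly on the sphere of radius $\rho$. Then $L=E_h\,e^{h\cdot y-\rho^2/2}$ is an increasing function of $|y|$. With $x_a$ frozen and noise elsewhere, $y=f_ax_a+\sqrt{1-w_a}\,n$ with $n$ standard Gaussian, which gives Eq. (6).

This test is invariant under a common rotation of all $x_a$, so its efficiency is the same for every $h$ on the sphere. The worst miss probability of another robust test is at least its average over the sphere. By Eq. (5), this average is at least $(1-\epsilon_F)/N$.

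### A.3 Threshold

Let $\ell_A=\ln(L/L_A)$ and $B=\bar A$. Under $P$,

$$x_B=m+(1+R)^{1/2}\xi,\qquad m=S_{BA}(1+S_{AA})^{-1}x_A,\tag{A.5}$$

where $\xi$ is standard Gaussian and independent of $x_A$. The vector $m$ has covariance $C=S_{BA}(1+S_{AA})^{-1}S_{AB}$. The matrix $R=S_{BB}-C$ is the covariance of $s_B$ given $x_A$. Both are non-negative, and $C+R\le\lambda$.

The ratio $L/L_A$ is the conditional density of $x_B$ divided by its noise density. Hence

$$\begin{aligned}\ell_A&=\tfrac12|x_B|^2-\tfrac12|\xi|^2-\tfrac12\ln\det(1+R)\\
&=\tfrac12|m|^2+m\cdot(1+R)^{1/2}\xi+\tfrac12\,\xi\cdot R\xi-\tfrac12\ln\det(1+R).\end{aligned}\tag{A.6}$$

Its mean is $\tfrac12\operatorname{tr}C+I(R)$. This equals $I_A$, because $\det(1+S)=\det(1+S_{AA})\det(1+R)$.

The three random terms of the second line are uncorrelated, so

$$\operatorname{Var}\ell_A=\operatorname{tr}\left[C\left(1+R+\tfrac12C\right)\right]+\tfrac12\operatorname{tr}R^2.\tag{A.7}$$

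The first term is at most $(1+\lambda)\operatorname{tr}C$. For $0\le t\le\lambda$ one has $t-\ln(1+t)\ge t^2/[2(1+\lambda)]$, so the second is at most $2(1+\lambda)I(R)$. Therefore

$$\operatorname{Var}\ell_A\le2(1+\lambda)\,I_A.\tag{A.8}$$

The rest follows the usual proof of the Chernoff–Stein lemma. Since $E_0[L/L_A\,|\,x_A]=1$, Markov's inequality gives $p_A\le e^{-\ell_A}$. A miss thus requires $\ell_A<l_A$ for some $A$, and Chebyshev's inequality with Eq. (A.8) yields Eq. (9).

For the converse, add to the detectors $A$ a transient distributed like $s_A$, with no GW. The data then have density $L_A$ with respect to $P_0$, so $E_0[L_A\varphi]\le\tau_A$. Splitting according to the value of $\ell_A$ gives, for any $\gamma>0$,

$$\epsilon=E_0\left[e^{\ell_A}L_A\varphi\right]\le e^{-\gamma}+P\{\ell_A>l_A-\gamma\}.\tag{A.9}$$

Choosing $\gamma=\delta\,l_A/2$ and applying Chebyshev's inequality again proves Eq. (10).

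### A.4 Long signal limit

**Limit of the data.** Let $W_{ab}=x_a\cdot x_b$ and $Z=(W-d\,\mathbb 1)/\sqrt d$, and write $Z_0$ for this matrix in noise alone. By the central limit theorem, $Z_0$ tends in law to a symmetric matrix $G$. Its entries on and above the diagonal are independent centered Gaussians, of variance 2 on the diagonal and 1 elsewhere.

The Wishart density of $Z_0$ is proportional to

$$\det\left(1+Z/\sqrt d\right)^{(d-N-1)/2}\,e^{-\sqrt d\,\operatorname{tr}Z/2}.\tag{A.10}$$

This tends to $e^{-\operatorname{tr}Z^2/4}$ uniformly on bounded sets. The probability of a fixed ball converges, so the normalization constants converge too. By Scheffé's lemma, $Z_0\to G$ in total variation.

With a signal, $Z$ has the law of $\Gamma+HZ_0H$, where $H=(1+\Gamma/\sqrt d)^{1/2}\to1$. Hence

$$Z\to\Gamma+G\quad\text{in total variation.}\tag{A.11}$$

**Ideal and subnetwork tests.** Up to a constant, $\ln L=\tfrac12\operatorname{tr}(\Gamma'Z)$, with $\Gamma'=\Gamma(1+\Gamma/\sqrt d)^{-1}\to\Gamma$. This statistic is asymptotically Gaussian with variance $\Delta^2$. Its limiting mean is 0 in noise and $\Delta^2$ with a signal.

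By the Neyman–Pearson lemma, the best unprotected efficiency tends to $\Phi(\Delta-z)$. The same statement for each subnetwork bounds the efficiency of $\psi_a$, which gives $\Phi(\Delta_{\rm sub}-z)$.

**Frozen-detector test.** At fixed $x_a$, ranking by $L$ is equivalent to ranking by

$$T_a=\sum_{b\ne a}\Gamma'_{ab}Z_{ab}+\tfrac12\sum_{b,c\ne a}\Gamma'_{bc}Z_{bc}.\tag{A.12}$$

By rotation invariance, its conditional law in noise depends only on $t=|x_a|^2/d$. All samples of $x_a$ can thus be taken equal to $\sqrt t$. Then $T_a$ is a normalized sum of $d$ independent, identically distributed centered terms with bounded third moments.

Its variance tends to $\Delta_a^2$ as $d\to\infty$ and $t\to1$, so its $(1-\tau)$ quantile tends to $z\Delta_a$. With a signal, $t\to1$ in probability.

By Eq. (A.11), the variables $T_a/\Delta_a-\Delta_a$ converge jointly under $P$ to standard Gaussians $Y_a$. For $a\ne b$, their correlation is

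$$\frac{\Delta^2-\tfrac12\Gamma_{aa}^2-\tfrac12\Gamma_{bb}^2}{\Delta_a\Delta_b}.\tag{A.13}$$

Thus $P\{p_a\le\tau\}\to\Phi(\Delta_a-z)$, and Eq. (5) gives the bound for all robust tests. Moreover,

$$\epsilon_F\to\operatorname{Prob}\{Y_a\ge z-\Delta_a\ \text{for all }a\},\tag{A.14}$$

and the union bound gives the first lower bound of Result 4.

If all $\Gamma_{aa}$ are equal, the correlations all equal $r$. The limit (A.14) is then at least $\Phi(\kappa)-(N-1)\operatorname{Prob}\{Y_2<-\kappa\le Y_1\}$.

The last probability vanishes for $r=1$. The derivative of a bivariate normal distribution function with respect to the correlation is its density [22]. Therefore

$$\operatorname{Prob}\{Y_2<-\kappa\le Y_1\}=\int_r^1\frac{e^{-\kappa^2/(1+v)}}{2\pi\sqrt{1-v^2}}\,dv\le\frac{\arccos r}{2\pi}\,e^{-\kappa^2/2},\tag{A.15}$$

which proves Eq. (15).

**Cross-power tests.** Such a test is a function of the off-diagonal entries of $Z$ and of $V=\sum c_bZ_{bb}$. As the test is free to ignore $V$, one may assume that some $c_a>0$.

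With no GW, add to that detector a white Gaussian transient of variance $\theta/\sqrt d$ per sample, where $\theta=\sum_bc_b\Gamma_{bb}/c_a$. Equation (A.11) applies, with $\Gamma$ replaced by the matrix whose only non-zero entry is $\theta$ in position $(a,a)$.

In the limit, $V$ has the same law for this transient as for the signal, and it is independent of the off-diagonal entries. These entries are unit Gaussians, with mean 0 for the transient and $\Gamma_{ab}$ for the signal.

A robust test accepts the transient with probability at most $\tau$. Convergence in total variation holds uniformly over tests, so the Neyman–Pearson lemma for the limiting laws bounds its efficiency by $\Phi(\Delta_{\rm cross}-z)+o(1)$.

## Tables

| Network | Subnetwork tests | Cross-power tests | Frozen-detector test (optimal) |
|---|---|---|---|
| $N$ aligned | $\le(1-1/N)^{1/2}$ | $\le(1-1/N)^{1/4}$ | $(1-1/N^2)^{1/4}$ |
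| 2 aligned | ≤ 0.708 | ≤ 0.841 | 0.931 |
| 3 aligned | ≤ 0.817 | ≤ 0.904 | 0.971 |
| 6 aligned | ≤ 0.913 | ≤ 0.956 | 0.993 |
| Misaligned pair | ≤ 0.760 | ≤ 0.760 | 0.904 |

Table 1: Range of single-fault robust tests relative to the ideal coherent analysis, in the flat model, for $d\to\infty$ and then $\tau\to0$. Aligned networks have all $\Gamma_{ab}$ equal. The misaligned pair has $\Gamma_{11}=\Gamma_{22}=\sqrt2\,\Gamma_{12}$.

| Network | Subnetwork tests | Cross-power tests | Frozen-detector test | Any robust test |
|---|---|---|---|---|
| 2 aligned | ≤ 10.6% | ≤ 57.8% | ≥ 84.7% | ≤ 90.5% |
| 3 aligned | ≤ 46.6% | ≤ 83.3% | ≥ 93.8% | ≤ 96.8% |
| 6 aligned | ≤ 86.0% | ≤ 95.0% | ≥ 96.5% | ≤ 98.5% |
| Misaligned pair | ≤ 23.9% | ≤ 23.9% | ≥ 72.7% | ≤ 83.3% |

Table 2: Confirmation efficiencies for the same networks, evaluated from the formulas of Result 4 at $\tau=10^{-6}$ and $\Delta=7$, in the limit $d\to\infty$.
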